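# A proof of the Korándi–Pach–Tomon conjecture on homogeneous submatrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a zero-one matrix whose bipartite graph is a forest. We prove that every zero-one matrix with a positive proportion of zeros and no submatrix equal to $P$ has an all-zero submatrix of linear size. This settles three conjectures of Korándi, Pach and Tomon. The best previous general bound was $n^{1-o(1)}$, due to Scott, Seymour and Spirkl. As a consequence, we determine exactly which finite families of forbidden submatrices force homogeneous submatrices of linear size.

## 1. Introduction

Pach and Tomon [8] showed that a sparse ordered graph with no induced copy of a fixed ordered matching has two linear-size vertex sets with no edges between them. They applied this to intersection graphs of curves. Which other ordered patterns force such a pair?

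Sparse random graphs show that the pattern must be a forest. For induced ordered subgraphs, every forest forces a pair of size $n^{1-o(1)}$ [11], but linear size fails even for very small trees [1, 9]. The question has remained open for ordered bipartite graphs, that is, for zero-one matrices.

All matrices below have entries in $\{0,1\}$. A matrix is *$P$-free* if deleting rows and columns, without reordering, cannot produce $P$. It is *homogeneous* if all its entries are equal, and *acyclic* if it is the biadjacency matrix of a forest. The complement $P^c$ is obtained by exchanging zeros and ones.

Korándi, Pach and Tomon [6] made the following conjectures.

* **(A)** If $P$ is acyclic and $\gamma>0$, then every $P$-free $n\times n$ matrix with at least $\gamma n^2$ zeros has an all-zero $\Omega(n)\times\Omega(n)$ submatrix.
* **(B)** If $P$ is acyclic, then every $n\times n$ matrix that is both $P$-free and $P^c$-free has a homogeneous $\Omega(n)\times\Omega(n)$ submatrix.
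* **(C)** If $P$ and $P^c$ are acyclic, then every $P$-free $n\times n$ matrix has a homogeneous $\Omega(n)\times\Omega(n)$ submatrix.

**Previous results.** In [6], (C) is proved for $2\times2$ patterns and for two-row patterns with no homogeneous column, and (B) is proved for patterns with at most one 1 in each column. Nearly linear bounds for two-row patterns appear in [6, 2]. Scott, Seymour and Spirkl proved the unordered analogue of (B) [10].

The best bounds for general acyclic $P$ are also due to Scott, Seymour and Spirkl [12]. For a tree of radius $r$, they found a square submatrix of side $n\exp(-O((\log n)^{1-1/r}))$. They also found a submatrix with one side linear and the other $n^{1-o(1)}$. They noted that (C) was open even for a $3\times3$ pattern, guessed that (B) is false, and asked whether $n/\operatorname{polylog} n$ might hold.

We prove all three conjectures.

**Theorem 1.** *For every acyclic matrix $P$ there are $c,K>0$ with the following property. If $0<\gamma\le1$, then every $P$-free $m\times n$ matrix with at least $\gamma mn$ zeros has an all-zero submatrix with at least $c\gamma^K m$ rows and at least $c\gamma n$ columns.*

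This contains (A). The next statement contains (B) and (C).

**Corollary 2.** *For a finite family $\mathcal F$ of matrices, the following are equivalent.*

1. *There is $c>0$ such that every $m\times n$ matrix containing no member of $\mathcal F$ has a homogeneous submatrix with at least $cm$ rows and $cn$ columns.*
2. *Some member of $\mathcal F$ is acyclic, and some member has an acyclic complement.*

We also obtain a structure theorem with polynomial bounds.

**Corollary 3.** *For every acyclic $P$ there is $K$ with the following property. If $0<\varepsilon\le1/2$, then the rows of any $P$-free $m\times n$ matrix can be partitioned into at most $\varepsilon^{-K}$ classes so that, for all but $\varepsilon mn$ of the zero entries $(a,b)$, column $b$ is zero on the entire class of $a$.*

In the setting of [8], the theorem gives a linear bound for every forest, provided it is forbidden as a bipartite pattern.

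**Corollary 4.** *Let $P$ be acyclic and $\gamma>0$. Let $G$ be an ordered graph with $n\ge2$ vertices and at most $(1-\gamma)\binom n2$ edges. Suppose there are no vertex sets $A<B$ such that the adjacency matrix between $A$ and $B$ is $P$. Then the complement of $G$ has a bi-clique of size $\Omega_{P,\gamma}(n)$.*

**Method.** We show that any bound improves itself. Suppose that every submatrix with at least half its entries zero contains an all-zero submatrix with relative sides $e^{-s}\times e^{-s}$.

Section 3 makes either side linear, at the price of replacing $s$ by $s^{1+\xi}$ on the other side. This gives partitions of the rows and of the columns into $\exp(O(s^{1+\xi}))$ classes that account for almost all zeros.

Section 4 uses these partitions to obtain the original statement with $O(s^{1-\xi^2})$ in place of $s$. It adapts two ideas from [11, 12]: passing to a submatrix whose degrees resist shrinking, and covering by leaves. We measure degrees in classes rather than vertices, so the size of the matrix does not enter. Repeating the improvement brings $s$ down to a constant.

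The only external result used to prove Theorem 1 is Haussler's packing theorem.

## 2. Preliminaries

### The setting

We may enlarge $P$, since this weakens the hypothesis. Add a new row and a new column that are adjacent to each other, and join each old component to one of them by one edge. Then attach a new leaf to every vertex. Thus we may assume that $P$ is the matrix of a tree $T$, and that it has no two equal rows and no two equal columns.

Let $U$ and $V$ be the ordered sets of rows and columns of $P$. Put
$$h=|U|+|V|,\qquad \beta=\frac1h,\qquad \xi=\frac1{h+2}.$$
A *non-edge* of $T$ is a nonadjacent pair $u\in U$, $v\in V$. The letters $c,K$ denote positive constants that depend only on $P$ and may change between statements. Logarithms are natural.

Fix a $P$-free $m\times n$ matrix. To avoid rounding, regard it as a step function $M:[0,1)^2\to\{0,1\}$, constant on the cells of the $m\times n$ grid. We call the points of the two factors rows and columns. Since $P$ has distinct rows and distinct columns, $M$ is still $P$-free.

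All row sets and column sets will be finite unions of intervals of the form $[x,y)$, and $|\cdot|$ denotes their measure. Such a set can be cut into any number of consecutive sets of equal measure. For a row set $X$, let $N(X)$ be the set of columns $b$ with $M(a,b)=1$ for some $a\in X$. Define $N(Y)$ for a column set $Y$ in the same way.

A *rectangle* is a product of a nonempty row set and a nonempty column set. It is *zero* if $M$ vanishes on it, and *light* if $M$ vanishes on at least half of it. For $s,t\ge1$, consider the following property of $M$.

> $Q(s,t)$: every light rectangle $A\times B$ contains a zero rectangle $X\times Y$ with $|X|\ge e^{-s}|A|$ and $|Y|\ge e^{-t}|B|$.

Increasing $s$ or $t$ weakens this property. We will prove two implications.

**Proposition 5.** *There is $K$ such that $Q(s,s)$ implies both $Q(Ks^{1+\xi},K)$ and $Q(K,Ks^{1+\xi})$.*

**Proposition 6.** *For every $t\ge1$ there is $K_t$, depending only on $P$ and $t$, such that $Q(s,t)$ and $Q(t,s)$ together imply $Q(K_ts^{1-\xi},K_ts^{1-\xi})$.*

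### Sparse rectangles

Viewed as subsets of the columns, the rows of $M$ have VC-dimension less than $d=|V|2^{|U|}$. Indeed, suppose $d$ columns are shattered, and divide them into $|V|$ consecutive groups of size $2^{|U|}$. There are $|U|$ rows on which each group displays all zero-one vectors. Whatever the order of these rows, we obtain $P$ by choosing one column from each group.

Haussler's theorem [5] says the following. In a probability space, a family of VC-dimension at most $d$ whose members pairwise differ in measure more than $\rho$ has at most $e(d+1)(2e/\rho)^d$ members. Taking a maximal such family of rows gives a standard consequence (compare [7]).

**Fact 7.** *Let $A\times B$ be a rectangle and $0<\rho\le1/2$. Then $A$ can be partitioned into at most $\rho^{-K}$ clusters. Each cluster has a centre $a_0\in A$, and each of its rows differs from $a_0$ on at most a $\rho$ fraction of $B$.*

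**Lemma 8.** *Let $0<\eta\le1/2$, and suppose that $M$ vanishes on at least a fraction $\gamma>0$ of $A\times B$. Then $A\times B$ contains a rectangle $X\times Y$ with $|X|\ge(\gamma\eta)^K|A|$ and $|Y|\ge\gamma|B|/4$, such that each column of $Y$ has ones on at most an $\eta$ fraction of $X$.*

*Proof.* At least a $\gamma/2$ fraction of the rows of $A$ vanish on at least a $\gamma/2$ fraction of $B$. Apply Fact 7 to these rows with $\rho=\gamma\eta/4$, and let $X$ be a largest cluster. Its centre vanishes on a set $Y_0\subseteq B$ with $|Y_0|\ge\gamma|B|/2$.

Each row of $X$ has ones on measure at most $\rho|B|$ in $Y_0$. So the columns of $Y_0$ with ones on more than an $\eta$ fraction of $X$ have measure at most $\rho|B|/\eta=\gamma|B|/4$. Delete them. ∎

### Proof of Theorem 1 from the propositions

A light rectangle meets some zero cell of the grid in at least a $1/(2mn)$ fraction of its area. Hence $Q(s,s)$ holds for some finite $s$.

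By Propositions 5 and 6, $Q(s,s)$ implies $Q(Ks^{1-\xi^2},Ks^{1-\xi^2})$. Choose $s_*\ge2$, depending only on $P$, such that $Ks^{1-\xi^2}\le s/2$ for all $s\ge s_*$. Repeated halving shows that $Q(s_*,s_*)$ holds.

Lemma 8 with $\eta=1/2$ gives a light rectangle with sides at least $(\gamma/2)^K$ and $\gamma/4$. It contains a zero rectangle with sides at least $e^{-s_*}(\gamma/2)^K$ and $e^{-s_*}\gamma/4$. The rows and columns of the original matrix that meet these sides form the required submatrix. ∎

## 3. Making one side linear

Call a rectangle $X\times Y$ *split* if it contains a zero rectangle with sides at least $\beta|X|$ and $\beta|Y|$. A *frame* consists of nonempty row sets $S_u$ $(u\in U)$ and nonempty column sets $S_v$ $(v\in V)$ in the order prescribed by $P$. That is, $S_x$ entirely precedes $S_y$ whenever $x<y$ in $U$ or in $V$.

**Lemma 9.** *If a frame has $S_u\times S_v$ zero for every non-edge $uv$, then $S_u\times S_v$ is split for some edge $uv$.*

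*Proof.* Suppose not, and root $T$. Working upwards from the leaves, put
$$S'_x=S_x\cap\bigcap_{y\text{ a child of }x}N(S'_y).$$
If $|S'_y|\ge\beta|S_y|$ for a child $y$, then $|S_x\setminus N(S'_y)|<\beta|S_x|$. By induction,
$$|S'_x|\ge(1-(h-1)\beta)|S_x|=\beta|S_x|$$
for every $x$. Starting at the root, choose a point in each $S'_x$ adjacent to the point chosen for its parent. These points form a copy of $P$, a contradiction. ∎

A *system* $(X;Y_1,\dots,Y_k)$ consists of a nonempty row set $X$ and disjoint column sets $Y_i$ of equal positive measure. Its *height* is $|X|$, its *grain* is $|Y_1|$, and its *width* is $k|Y_1|$. We use two kinds of systems.

* A system is *plain* if $|X\setminus N(Y_i)|\ge\beta|X|$ for every $i$.
* A system is *$q$-certified* if for every $i$ there is a partition $\mathcal P_i$ of $X$ into at most $q$ sets such that
$$\sum_{C\in\mathcal P_i}|C|\,|Y_i\setminus N(C)|\ge\frac\beta2|X||Y_i|.$$

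A plain system of large grain gives a wide zero rectangle. We will find a certified system and make it plain. We then repeatedly merge its column sets and make it plain again.

**Lemma 10.** *If $Q(s,t)$ holds, then every light rectangle $A\times B$ contains an $e^{Ks}$-certified system of height at least $e^{-Ks}|A|$, grain at least $e^{-Kt}|B|$, and width at least $c|B|$.*

*Proof.* Apply Lemma 8 with $\gamma=1/2$ and $\eta=e^{-hs}/(2h)$. We get $A_0\times B_0$ with $|A_0|\ge e^{-Ks}|A|$ and $|B_0|\ge|B|/8$. Every subrectangle whose row side has measure at least $e^{-hs}|A_0|/h$ is light.

Cut $A_0$ into consecutive sets $X_u$ $(u\in U)$ of equal measure. Cut $B_0$ in the same way into sets $B_v$ $(v\in V)$. We process the vertices $v\in V$ one at a time. A successful step chooses $S_v\subseteq B_v$ and replaces each $X_u$ by a subset of at least $e^{-s}$ times its measure. In particular, $X_u\times Y$ is always light for nonempty $Y\subseteq B_0$.

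At step $v$, call $Y\subseteq B_v$ a *candidate* if $|Y|=e^{-ht}|B_v|/2$ and
$$|X_u\setminus N(Y)|\ge e^{-s}|X_u|\quad\text{for every non-edge }uv.$$
Every subset of $B_v$ of measure at least $|B_v|/2$ contains a candidate. To find one, apply $Q(s,t)$ once for each non-edge $uv$, shrinking the column set each time, and trim it at the end. So we can fix a family of disjoint candidates covering at least half of $B_v$.

For each candidate $Y$ in this family and each neighbour $u$ of $v$, start from $X_u$ and remove disjoint sets $C$ satisfying
$$|C|\ge\beta e^{-hs}|X_u|,\qquad |Y\setminus N(C)|\ge\beta|Y| \tag{1}$$
for as long as possible. Here $|X_u|$ is the measure at the start of step $v$. Let $X_u(Y)$ be what remains. Call $Y$ *good for $u$* if $|X_u(Y)|\ge|X_u|/2$.

The step succeeds if some $Y$ in the family is good for every neighbour of $v$. In that case put $S_v=Y$. Replace $X_u$ by $X_u(Y)$ if $uv$ is an edge, and by $X_u\setminus N(Y)$ otherwise.

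Suppose that all steps succeed, and let $S_u$ be the final value of $X_u$. We get a frame in which all non-edges give zero rectangles. For an edge $uv$, the set $S_u$ lies in $X_u(S_v)$ and has at least $e^{-hs}$ times the measure that $X_u$ had at the start of step $v$. If $S_u\times S_v$ were split, another set satisfying (1) could have been removed. So no edge gives a split rectangle, contrary to Lemma 9.

Hence some step $v$ fails. Then for some $u$, at least a $1/h$ fraction of the candidates in the family are not good for $u$. Together with the current $X_u$, they form a system of the required height, grain and width.

For each such $Y$, partition $X_u$ into the removed sets and the remainder. There are at most $e^{hs}/\beta+1$ parts, and the removed sets cover more than half of $X_u$. By (1), the system is $e^{Ks}$-certified. ∎

The next lemma is the central step. Its losses in grain and width do not depend on $q$, and none of its losses depends on $k$. The proof begins with dependent random choice (see [3]).

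**Lemma 11.** *There is $0<c<1$ such that, if $(X;Y_1,\dots,Y_k)$ is $q$-certified, then $X\times\bigcup_iY_i$ contains a plain system of height at least $cq^{-h}|X|$, grain at least $c|Y_1|$, and width at least $ck|Y_1|$.*

*Proof.* We use the constants
$$\alpha=(\beta/2)^h,\qquad \theta=\frac{\alpha}{4h},\qquad \kappa=\left\lceil\frac{8h^2}{\alpha}\right\rceil,\qquad \tau=\frac{\alpha\theta^h}{16h}.$$
Cut $X$ into $\kappa$ consecutive sets of equal measure, and let $I(a)$ be the one containing $a$. Let $C_i(a)$ be the member of $\mathcal P_i$ containing $a$. Put
$$Y=\bigcup_iY_i,\qquad Z(a)=\bigcup_i\bigl(Y_i\setminus N(C_i(a))\bigr).$$
The average of $|Z(a)|$ over $a\in X$ is at least $\beta|Y|/2$.

Choose $a_u\in X$ $(u\in U)$ independently and uniformly, and put $S=\bigcap_uZ(a_u)$. Consider three requirements.

(i) *$|S|\ge\alpha|Y|/2$.* By convexity, $\mathbb E|S|\ge(\beta/2)^{|U|}|Y|\ge\alpha|Y|$. So (i) holds with probability at least $\alpha/2$.

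(ii) *The sets $I(a_u)$ are distinct.* This fails with probability at most $h^2/\kappa\le\alpha/8$.

(iii) *At most a $\theta^h/2$ fraction of the tuples $(i_v)\in[k]^V$ are bad.* Here a tuple is *bad* if, for some $u$,
$$\Bigl|I(a_u)\cap\bigcap_{v\in V}C_{i_v}(a_u)\Bigr|<\frac{\tau|X|}{\kappa q^h}.$$
For a fixed tuple, the set on the left is the part containing $a_u$ in a fixed partition of $X$ into at most $\kappa q^h$ parts. So the tuple is bad with probability at most $h\tau$. By Markov's inequality, (iii) fails with probability at most $2h\tau/\theta^h=\alpha/8$.

Fix points satisfying (i)–(iii). These requirements are symmetric in the points, so we may relabel the points to increase with $u$.

Cut $S$ into consecutive sets $B_v$ $(v\in V)$ of equal measure. Each has measure at least $2\theta|Y|$. Therefore
$$J_v=\{i:|B_v\cap Y_i|\ge\theta|Y_1|\}$$
has at least $\theta k$ elements. Now choose $i_v\in J_v$ independently and uniformly. By (iii), the resulting tuple is bad with probability at most $1/2$. Define
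$$S_u=I(a_u)\cap\bigcap_{v:\ uv\text{ a non-edge}}C_{i_v}(a_u),\qquad S_v=B_v\cap Y_{i_v}.$$
These sets form a frame. If $uv$ is a non-edge, then $S_u\subseteq C_{i_v}(a_u)$ and $S_v\subseteq Z(a_u)\cap Y_{i_v}$, so $S_u\times S_v$ is zero.

By Lemma 9, some edge gives a split rectangle in every outcome. Hence there is a fixed edge $uv$ such that, with probability at least $1/(2h)$, the rectangle $S_u\times S_v$ is split and $|S_u|\ge\tau|X|/(\kappa q^h)$.

Since $uv$ is an edge, **$S_u$ does not depend on $i_v$**. Fix all the other indices so that the conditional probability of this event is still at least $1/(2h)$. This fixes $S_u$. For at least $\theta k/(2h)$ indices $i$, there is now a set $Y_i'\subseteq Y_i$ with
$$|Y_i'|=\beta\theta|Y_1|,\qquad |S_u\setminus N(Y_i')|\ge\beta|S_u|.$$
These sets and $S_u$ form the required plain system. ∎

**Lemma 12.** *There is $K_0\ge2$, depending only on $P$, with the following property. For every $\varepsilon>0$ there is $K_\varepsilon\ge1$, depending only on $P$ and $\varepsilon$, such that $Q(s,t)$ implies*
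$$Q(K_0s+K_\varepsilon t,\ \varepsilon t+K_\varepsilon).$$

*Proof.* Let $A\times B$ be light. By Lemmas 10 and 11, it contains a plain system of height at least $e^{-K_0s}|A|$, grain at least $e^{-K_0t}|B|$, and width at least $c_0|B|$. Here $K_0$ and $c_0$ depend only on $P$. With $c$ as in Lemma 11, choose an integer $L$ such that
$$\log(cL)\ge\max\{1,\ K_0\log(2/c)/\varepsilon\}.$$

Suppose the current plain system has $k\ge L$ column sets. Form $\lfloor k/L\rfloor$ disjoint groups of $L$ sets, discard the other sets, and replace each group by its union. This keeps at least half the width.

The new system is $2^L$-certified. Indeed, for each group, partition the rows according to the members of the group in which they have a 1. Each member is zero on at least a $\beta$ fraction of the rows, which gives the required inequality.

Now apply Lemma 11 to obtain a plain system again. In this round, the height, grain and width are multiplied by at least
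$$c2^{-hL},\qquad cL,\qquad c/2,$$
respectively. The grain never exceeds $|B|$. So after some number $r\le K_0t/\log(cL)$ of rounds we reach a plain system $(X;Y_1,\dots,Y_k)$ with $k<L$. It satisfies
$$|Y_1|\ge\frac{c_0}{L}(c/2)^r|B|\ge\frac{c_0}{L}e^{-\varepsilon t}|B|$$
and
$$|X\setminus N(Y_1)|\ge\beta e^{-K_0s}(c2^{-hL})^{K_0t}|A|.$$
The rectangle $(X\setminus N(Y_1))\times Y_1$ is zero and has the required size. ∎

**Proof of Proposition 5.** Choose $0<\varepsilon\le1/2$ with $K_0\le\varepsilon^{-\xi}$. Starting with $s_0=t_0=s$, define
$$s_{j+1}=K_0s_j+K_\varepsilon t_j,\qquad t_{j+1}=\varepsilon t_j+K_\varepsilon.$$
By Lemma 12, $Q(s_j,t_j)$ holds for every $j$. Summing geometric series gives
$$t_j\le\varepsilon^js+2K_\varepsilon,\qquad s_j\le K_0^j\bigl(1+K_\varepsilon(1+2K_\varepsilon)\bigr)s.$$
Take $j=\lceil\log s/\log(1/\varepsilon)\rceil$. Then $\varepsilon^js\le1$ and $K_0^j\le K_0s^\xi$, so $Q(Ks^{1+\xi},K)$ holds. The other conclusion follows by transposing $M$ and $P$. ∎

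## 4. Improving the balanced bound

Let $\mathcal X$ and $\mathcal Y$ be partitions of the sides of a rectangle $A\times B$. Call $(a,b)$ *suspect* if $b\in N(X)$ or $a\in N(Y)$, where $X\in\mathcal X$ contains $a$ and $Y\in\mathcal Y$ contains $b$. Put $\delta=1/(32h)$.

**Lemma 13.** *Let $F$ be sufficiently large in terms of $h$. Suppose that $\mathcal X$ and $\mathcal Y$ each have at most $e^F$ classes, and that at most a $\delta$ fraction of $A\times B$ is suspect. Then $A\times B$ contains a zero rectangle of area at least $\exp(-4F^{1-\xi})|A||B|$.*

*Proof.* Put $\lambda=F^\xi$.

**Choosing a rectangle.** For a subrectangle $R=A'\times B'$, let $z(R)$ be its fraction of suspect pairs, and let
$$D(R)=\max\Bigl\{1,\ \max_{b\in B'}\#\{X\in\mathcal X:b\in N(X\cap A')\}\Bigr\}.$$
Define $D'(R)$ symmetrically, using $\mathcal Y$. Neither quantity increases when $R$ shrinks. Let
$$\Phi(R)=\log D(R)+\log D'(R)+\lambda\log\frac{|A||B|}{|R|}+\frac F\delta z(R).$$
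All four terms are nonnegative, and $\Phi(A\times B)\le3F$. Choose $R_0=A_0\times B_0$ with $\Phi(R_0)\le\min\{3F,\inf\Phi+1\}$. Then
$$|R_0|\ge e^{-3F/\lambda}|A||B|,\qquad z(R_0)\le3\delta.$$

Rescale the measures so that $|A_0|=|B_0|=1$. Assume that $R_0$ contains no zero rectangle of area at least $e^{-F/\lambda}$, since otherwise we are done. We will find a copy of $P$.

For $R\subseteq R_0$, put $g(R)=(F/\delta)(z(R)-z(R_0))$. This is the average over $R$ of a fixed step function, which we also call $g$. The choice of $R_0$ gives
$$\log\frac{D(R_0)}{D(R)}+\log\frac{D'(R_0)}{D'(R)}\le g(R)+\lambda\log\frac1{|R|}+1. \tag{2}$$
Both terms on the left are nonnegative. In particular, $g(R)\ge-\lambda\log(1/|R|)-1$.

We need one consequence of this lower bound. Suppose that $w\ge1$, $|R|\ge e^{-2w}$ and $g(R)\le w$. Then every subrectangle $R'\subseteq R$ of area $\sigma|R|$ satisfies
$$g(R')\le5\lambda w/\sigma. \tag{3}$$
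Indeed, $R\setminus R'$ is a disjoint union of at most two rectangles. If their areas are $\sigma_j|R|$, then
$$\sigma g(R')\le w+\sum_j\sigma_j\bigl(2\lambda w+\lambda\log(1/\sigma_j)+1\bigr)\le w+2\lambda w+\frac{2\lambda}{e}+1\le5\lambda w.$$

**Removing a leaf.** Let $T'$ be a subtree of $T$, with vertex classes $U'\subseteq U$ and $V'\subseteq V$. A *$w$-family for $T'$* consists of sets $S_u\subseteq A_0$ $(u\in U')$ and $S_v\subseteq B_0$ $(v\in V')$, each of measure at least $e^{-w}$, such that
$$g(S_u\times S_v)\le w\quad\text{for all }u\in U',\ v\in V'.$$

**Claim.** *Let $1\le w\le F/(4\lambda)$, and let $(S_x)$ be a $w$-family for $T'$. Let $u$ be a leaf of $T'$, in either vertex class, with neighbour $p$. Then there are a set $X_u\subseteq S_u$ and a $(20h\lambda w)$-family $(S'_x)$ for $T'-u$ such that:*

* *$S'_x\subseteq S_x$ for every vertex $x$ of $T'-u$;*
* *$S'_p\subseteq N(X_u)$;*
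* *$S'_v\cap N(X_u)=\varnothing$ for every other vertex $v$ of $T'$ in the class of $p$.*

*Proof of the claim.* By symmetry, assume $u\in U'$.

*Step 1: discard atypical columns.* For $v\in V'$, let $G_v$ be the set of $b\in S_v$ such that, for every $u'\in U'$, the average of $g$ on $S_{u'}\times\{b\}$ is at most $20h\lambda w$. By (3), each $u'$ excludes at most a $1/(4h)$ fraction of $S_v$. Hence $|G_v|\ge3|S_v|/4$.

*Step 2: discard classes with large neighbourhoods.* Call the nonempty sets $X\cap S_u$, for $X\in\mathcal X$, *pieces*. Give a piece $C$ the weight
$$\omega(C)=\sum_{v\in V'}\frac{|N(C)\cap S_v|}{|S_v|}.$$
Write $D_0=D(R_0)$. The sum of all weights is at most $hD_0$. Every pair in $C\times(N(C)\cap B_0)$ is suspect, so
$$\sum_C\frac{|C|}{|S_u|}\,\omega(C)\le\sum_{v\in V'}z(S_u\times S_v)\le h\left(3\delta+\frac{\delta w}{F}\right)\le\frac18.$$
Call a piece *small* if its weight is at most $1/4$. The union $S$ of the small pieces has measure at least $|S_u|/2$.

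*Step 3: many columns meet many small pieces.* Put $\Delta=D_0e^{-25\lambda w}$. Let $W$ be the set of columns of $S_p$ that lie in $N(C)$ for fewer than $\Delta$ small pieces $C$.

Suppose that $|W|\ge|S_p|/2$, and put $R=S\times W$. Then
$$|R|\ge e^{-2w}/4\ge e^{-4w}\ge e^{-F/\lambda}.$$
So $R$ is not zero, and the definition of $W$ gives $D(R)<\Delta$. By (3), $g(R)\le20\lambda w$. Now (2) gives
$$25\lambda w<20\lambda w+4\lambda w+1,$$
a contradiction. Hence $H=G_p\setminus W$ has measure at least $|S_p|/4$.

*Step 4: choose the pieces.* Start with $X_u=\varnothing$ and add small pieces one at a time. Stop as soon as their total weight is at least $1/4$, or $N(X_u)$ contains at least half of $H$. Before we stop,
$$\sum_{C\text{ small}}\bigl|(N(C)\cap H)\setminus N(X_u)\bigr|\ge\Delta|H|/2.$$
Since all weights sum to at most $hD_0$, we can always choose the next piece so that
$$\bigl|(N(C)\cap H)\setminus N(X_u)\bigr|\ge\frac{\Delta|H|}{2hD_0}\,\omega(C)>0.$$
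When we stop, the chosen pieces have total weight at most $1/2$, and
$$|H\cap N(X_u)|\ge\min\left\{\frac12,\frac{\Delta}{8hD_0}\right\}|H|\ge\frac{e^{-25\lambda w}}{32h}|S_p|.$$

Put $S'_p=H\cap N(X_u)$. For $v\in V'\setminus\{p\}$, put $S'_v=G_v\setminus N(X_u)$, which has measure at least $|S_v|/4$. Keep the remaining row sets unchanged.

All the new sets have measure at least $e^{-20h\lambda w}$, since $26+\log(32h)\le20h$. The required bounds on $g$ hold because $S'_v\subseteq G_v$ for every $v\in V'$. This proves the claim.

**Finding $P$.** Cut $A_0$ into $|U|$ consecutive sets of equal measure, and $B_0$ into $|V|$ such sets. They form a frame. By (3), applied to $R_0$ with $w=1$, they also form a $(5h^2\lambda)$-family for $T$.

Apply the claim $h-1$ times, removing leaves until one vertex remains. This is allowed because $F=\lambda^{h+2}$, so for large $F$,
$$5h^2\lambda(20h\lambda)^{h-1}\le F/(4\lambda).$$

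Choose a point in the set of the last vertex. Then restore the removed vertices in reverse order. When restoring $u$, choose a point of $X_u$ adjacent to the point chosen for $p$. The points already chosen lie in the sets $S'_x$ produced when $u$ was removed. So such a point exists, and it is adjacent to no other chosen point.

Every point lies in its own set of the initial frame, so the order is correct. We have found a copy of $P$, a contradiction. ∎

**Proof of Proposition 6.** Put $\rho=\delta/4$. By Lemma 8, any light rectangle contains a rectangle $A\times B$ of constant relative area in which the density of ones is at most $\rho^2/4$.

Call a row of $A$ *low* if it has ones on at most a $\rho/2$ fraction of $B$. The other rows have measure at most $\rho|A|/2$.

Let $X$ be any nonempty set of low rows. If $|N(X)\cap B|>\rho|B|$, then $X\times(N(X)\cap B)$ is light. By $Q(s,t)$, we can keep at least an $e^{-s}$ fraction of $X$ while multiplying $|N(X)\cap B|$ by at most $1-e^{-t}$. After at most $r=\lceil e^t\log(1/\rho)\rceil$ repetitions, we obtain $X'\subseteq X$ with
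$$|X'|\ge e^{-rs}|X|,\qquad |N(X')\cap B|\le\rho|B|.$$

Remove such sets from the low rows until measure at most $\rho|A|/2$ is left. Put all remaining rows of $A$ in one more class. This gives a partition $\mathcal X$ of $A$ into at most $2e^{rs}/\rho+1$ classes. The pairs $(a,b)$ for which $b$ has a neighbour in the class of $a$ make up at most a $2\rho$ fraction of $A\times B$.

Use $Q(t,s)$ in the same way to partition $B$. At most a fraction $4\rho=\delta$ of the pairs are then suspect. Lemma 13 applies with $F$ equal to $s$ times a sufficiently large constant depending on $P$ and $t$.

The resulting zero rectangle occupies at least a fraction $\exp(-K_ts^{1-\xi})$ of the original light rectangle. Each of its relative side lengths is at least this large. ∎

This completes the proof of Theorem 1.

## 5. Proofs of the corollaries

We now return to finite matrices.

**Proof of Corollary 2.** Suppose that $P_1,P_2\in\mathcal F$, with $P_1$ and $P_2^c$ acyclic, and let $M$ contain no member of $\mathcal F$. If at least half its entries are zero, apply Theorem 1 to $M$ and $P_1$. Otherwise apply it to $M^c$ and $P_2^c$.

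For the converse, we use the standard random construction given in [12, Section 1]. For every $g$ there are $\varepsilon>0$ and arbitrarily large $n\times n$ matrices whose bipartite graphs have girth greater than $g$, and which have no homogeneous square submatrix of side greater than $n^{1-\varepsilon}$.

If no member of $\mathcal F$ is acyclic, these matrices avoid $\mathcal F$ when $g$ is large. If no member has an acyclic complement, their complements avoid $\mathcal F$. ∎

**Proof of Corollary 3.** Put $\rho=\varepsilon/4$. By Fact 7, partition the rows into at most $\rho^{-K}$ clusters, in each of which every row differs from the centre in at most $\rho n$ positions. Fix a cluster, and let $Y_0$ be the set of zeros of its centre.

Let $X$ be a nonempty subset of the cluster. If $N(X)\cap Y_0$ has more than $2\rho n$ elements, then at least half the entries of $X\times(N(X)\cap Y_0)$ are zero. By Theorem 1, we can keep a constant fraction of $X$ and remove a constant fraction of $N(X)\cap Y_0$. After $O(\log(1/\rho))$ repetitions, we get a subset $X'$ containing at least a $\rho^{O(1)}$ fraction of $X$, with $|N(X')\cap Y_0|\le2\rho n$.

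Remove such classes until at most a $\rho$ fraction of the cluster is left, and make the remainder one more class. Over all clusters, this gives $\rho^{-O(1)}$ classes.

The remainders contain at most $\rho mn$ entries. Any other row has at most $\rho n$ zeros outside $Y_0$, and at most $2\rho n$ exceptional zeros inside $Y_0$. So there are at most $4\rho mn=\varepsilon mn$ exceptions. ∎

Under condition 2 of Corollary 2, we can apply Corollary 3 to both $M$ and $M^c$ and take the common refinement. Then group the columns according to the classes on which they are constant and their values there. This partitions the matrix into a bounded number of blocks, with all but $2\varepsilon mn$ entries in *exactly* homogeneous blocks. It is the matrix analogue of the homogeneous regularity property studied by Fox, Pach and Suk [4].

**Proof of Corollary 4.** Cut the vertex set into $q=\lceil2/\gamma\rceil$ intervals whose sizes differ by at most one. At most $\frac1q\binom n2$ pairs lie inside intervals. So between some two nonempty intervals, at least a $\gamma/2$ fraction of the pairs are non-edges. Both intervals have at least $n/(2q)$ vertices, and the matrix between them is $P$-free. Apply Theorem 1. ∎
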